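# The cohomology ring of an algebra as a ring of operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nest and Tsygan made the Hochschild chains of the algebra $C^*(A,A)$ act on the Hochschild chains of $A$. We determine this action. After completion it is a quasi-isomorphism onto the complex of all operators, for every algebra over a field. The same holds in the twisted and cyclic versions. Without completion it gives the derived differential operators over Hochschild cohomology, when $A$ is a local complete intersection or the group algebra of a $p$-group over a perfect field. For algebras finite over a finitely generated centre, we find exactly when this description holds for all coherent bimodule coefficients.

## 0. Introduction

Differential forms on a smooth affine variety $X$ can be multiplied by forms, contracted with vector fields and differentiated along vector fields. In characteristic zero these operations generate the ring $\mathcal D(\Omega_X^*)$ of differential operators. Nest and Tsygan [NT] found one construction that contains all three and makes sense for any associative algebra $A$.

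Let $\mathcal E=C^*(A,A)$ be the algebra of Hochschild cochains. Their main theorems (2.1, 3.1 and 10.1) give, for automorphisms $\alpha,\beta$ of $A$, a morphism of complexes
$$\bullet:\ C_*(A,A_\alpha)\otimes C_*(\mathcal E,{}_\alpha\mathcal E_\beta)\to C_*(A,A_\beta),\tag{0.1}$$
and a cyclic analogue for $\alpha=\beta=\mathrm{id}$. The second factor can be totalized by sums or by products, with cohomology $\mathcal H^*(\alpha,\beta)$ or $\mathcal H^*_\infty(\alpha,\beta)$. For $A=k[X]$ smooth in characteristic zero and $\alpha=\beta=\mathrm{id}$ they obtain
$$\mathcal H^*(A)\simeq\mathcal D(\Omega^*_X)^o,\qquad \mathcal H^*_\infty(A)\simeq\operatorname{End}(\Omega_X^*)^o.\tag{0.2}$$

The structure behind (0.1) is now well understood. It is an $A_\infty$ action [TT], and it is part of an operad action [KS] and of a two-category with a trace [T]. There are formality theorems for manifolds [DTT] and Duflo-type theorems for dg manifolds [LSX]. We ask a different question: which operators does (0.1) produce, and does the operator determine the class? In [NT2] it was suggested that
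$$\mathcal H^*_\infty(\alpha,\beta)\simeq\operatorname{Hom}\big(H_*(A,A_\alpha),H_*(A,A_\beta)\big)\tag{0.3}$$
should hold in wide generality. We know of no earlier proof of this, nor of an analogue of the first formula in (0.2) for singular algebras in arbitrary characteristic.

Our first result, Theorem 2.1, proves (0.3) for **every** algebra over a field, with no smoothness, finiteness or characteristic assumption. Its cyclic form, Theorem 2.3, shows that the cyclic pairing produces exactly the bivariant cyclic cohomology of Jones and Kassel.

In these statements a tensor product of cochain spaces is completed to a space of multilinear maps, as in the spectral sequence computation in [NT, Section 7]. For finite-dimensional $A$ this changes nothing. Without this completion (0.3) is false in general (Remark 2.4). The proof combines two known ideas. One is Quillen's description of Hochschild chains by the bar coalgebra [Q]. The other is that Hochschild homology of the second kind does not see twisting by a Maurer–Cartan element [PP].

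The ring $\mathcal H^*(A)$ is more delicate. In Section 3 we extend (0.1) to arbitrary bimodules $M,N$, using a variant of the derived horizontal trace of [GHW]. This gives groups $\mathcal H^*(M,N)$. Let $S$ be a polynomial ring on finitely many even classes in $HH^*(A)$. The action lifts to a map into derived differential operators over $S$:
$$\mathcal H^*(M,N)\to H^*\operatorname{RDiff}_S\big(C_*(A,M),C_*(A,N)\big).\tag{0.4}$$

Our second result, Theorem 4.2, concerns algebras finite over a finitely generated centre, over a perfect field. It says that (0.4) is bijective for all coherent $M,N$ if and only if $A$ generates all coherent bimodules supported on the diagonal of $\operatorname{Spec}S\times\operatorname{Spec}S$. For commutative $A$, a suitable $S$ exists **if and only if $A$ is a local complete intersection** (Theorem 5.1). In Section 6 we deduce the first formula of (0.2) in every characteristic, and we treat $p$-groups.

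Derived differential operators go back to Smith and Van den Bergh [SV]. The closest predecessor of our key step is Jiang's expression, following Beraldo [Be], of $\mathcal D(X)$ for smooth $X$ as a tensor product of two copies of $k[X]$ over Hochschild cochains [J, Section 8].

## Section 1. Chains of cochains.

In Sections 1 and 2, $k$ is a commutative ring and $A$ is a unital algebra for which $k\to A$ is a split injection of $k$-modules. Put $\bar A=A/k$. Complexes are graded cohomologically and Hochschild complexes are normalized. The symbol $\pm$ is the Koszul sign.

Let ${}_\alpha A_\beta$ be $A$ with the actions $a\cdot e\cdot c=\alpha(a)e\beta(c)$, and put $A_\alpha={}_{\mathrm{id}}A_\alpha$. The complex ${}_\alpha\mathcal E_\beta=C^*(A,{}_\alpha A_\beta)$ is an $\mathcal E$-bimodule by
$$D\cdot D_0\cdot E=D\alpha\smile D_0\smile\beta E.$$
Here $\alpha$ is applied to the arguments of $D$, and $\beta$ to the value of $E$. The pairing (0.1) is
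$$\begin{aligned}
(a_0,\dots,a_n)\bullet(D_0,\dots,D_m)={}&\sum\pm\big(a_0D_0(a_1,\dots),\dots,D_1(\dots),\dots,D_m(\dots),\dots\big)\\
+\sum\pm\big(D_m(a_q,\dots,a_n,a_0,\alpha a_1,&\dots,\alpha a_i)\,D_0(a_{i+1},\dots),\dots,D_1(\dots),\dots,D_{m-1}(\dots),\dots\big).
\end{aligned}\tag{1.1}$$
The cochains are applied to disjoint strings of consecutive entries in all possible ways. The second sum is absent when $m=0$.

Let $\mathsf B=\bigoplus_j\bar A[1]^{\otimes j}$ be the coalgebra of words, with deconcatenation $y\mapsto\sum y'\otimes y''$. A subscript $j$ will mean total word length $j$. A chain $(D_0,\dots,D_m)$ with $j$ arguments in all defines an element of
$$X^j_m=\operatorname{Hom}_k\big((\mathsf B^{\otimes(m+1)})_j,\ A^{\otimes(m+1)}\big).$$

The faces, the degeneracies, the differential $\delta$ and formula (1.1) are built from operations on arguments and on values. They therefore make sense on all of $X_m^j$. The identities among them are proved in [NT] by cancelling terms in pairs, which does not use decomposability of the multilinear map. So these identities remain true.

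**Definition 1.1.** Let $\bar X^j_m$ be the quotient of $X^j_m$ by degenerate elements. Put
$$\widehat{\mathcal C}^{\,n}(\alpha,\beta)=\prod_{j-m=n}\bar X^j_m,$$
with differential $b+\delta$. We denote its cohomology by $\mathcal H^*_\infty(\alpha,\beta)$.

A given chain of $A$ pairs to zero with $X^j_m$ for large $j$. Hence $\rho(x)(a)=\pm\,a\bullet x$ defines a morphism of complexes
$$\rho:\widehat{\mathcal C}(\alpha,\beta)\to\operatorname{Hom}_k\big(C_*(A,A_\alpha),C_*(A,A_\beta)\big).\tag{1.2}$$

## Section 2. The completed complex.

**Theorem 2.1.** *The morphism (1.2) is a quasi-isomorphism. In particular, (0.3) holds when $k$ is a field.*

**Proof.** Write $C=C_*(A,A_\alpha)$ and $C'=C_*(A,A_\beta)$. Filter $C$ by the subcomplexes
$$G_j=\bigoplus_{n<j}C_n\ \oplus\ (1\otimes\bar A^{\otimes j}).$$
This filtration splits as a filtration of graded modules, and
$$\operatorname{gr}_jC=\big[\,1\otimes\bar A^{\otimes j}\to\bar A\otimes\bar A^{\otimes(j-1)}\,\big].$$

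Let $F^j\operatorname{Hom}(C,C')$ consist of the maps vanishing on $G_{j-1}$. Let $F^j\widehat{\mathcal C}$ consist of the elements with at least $j$ arguments. Both filtrations are complete and begin with the whole complex. The module $G_{j-1}$ is spanned by chains with at most $j-1$ entries different from $1$. Since cochains are normalized, $\rho$ preserves the filtrations. It is therefore enough to show that each map
$$\operatorname{gr}^j\rho:(\bar X^j_*,b)\to\operatorname{Hom}(\operatorname{gr}_jC,C')$$
is a quasi-isomorphism. On $(1,a_1,\dots,a_j)$ only the first sum in (1.1) contributes to this map. On $(a_0,\dots,a_{j-1})$ only the second does. In both cases every $a_i$ is used as an argument.

The simplicial module $X^j_*$ is the diagonal of the bisimplicial module
$$(p,q)\mapsto\operatorname{Hom}\big((\mathsf B^{\otimes(q+1)})_j,\ A^{\otimes(p+1)}\big).$$
The normalized total complex of the latter is $\operatorname{Hom}(\mathsf K_j,C')$. Here $\mathsf K^q=\mathsf B\otimes\bar{\mathsf B}^{\otimes q}$ is the Hochschild complex of the coalgebra $\mathsf B$, with left coaction twisted by $\alpha$, and $\bar{\mathsf B}$ is spanned by the nonempty words. By the Eilenberg–Zilber theorem, the shuffle map
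$$\operatorname{sh}:\operatorname{Hom}(\mathsf K_j,C')\to\bar X^j_*$$
is a homotopy equivalence.

Let $f$ have bidegree $(p,q)$. In each term of $\operatorname{sh}f$, the slots $1,\dots,p+q$ are of two kinds: $p$ of them take no arguments, and the other $q$ have value $1$. A slot with value $1$ makes (1.1) degenerate, unless it is the last slot and we are in the second sum. In the second sum the last slot must take an argument. So the first sum survives only for $q=0$, and the second only for $q=1$ and a single shuffle. It follows that $\operatorname{gr}^j\rho\circ\operatorname{sh}$ is composition with the map $\varphi:\operatorname{gr}_jC\to\mathsf K_j$ given by
$$\varphi(1,a_1,\dots,a_j)=[a_1|\cdots|a_j],$$
$$\varphi(a_0,\dots,a_{j-1})=\sum\pm[a_{i+1}|\cdots|a_{q-1}]\otimes[a_q|\cdots|a_{j-1}|a_0|\alpha a_1|\cdots|\alpha a_i].$$
The following lemma completes the proof.

**Lemma 2.2.** *The map $\varphi$ is a homotopy equivalence.*

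**Proof.** Put $V=\bar A[1]$ and consider the complex
$$\mathsf B\otimes\mathsf B\to\mathsf B\otimes V\otimes\mathsf B.$$
Its differential is the difference of the two ways to move an adjacent letter into the middle. In length $j$ it is $V^{\otimes j}$ tensored with the cochains of an interval divided into $j$ edges. Thus it is a $k$-split resolution of $\mathsf B$ by cofree bicomodules.

Map it to the cobar resolution $\mathsf B\otimes\bar{\mathsf B}^{\otimes *}\otimes\mathsf B$ by the identity in degree zero and by
$$y\otimes v\otimes z\mapsto\sum\pm\, y'\otimes(y''vz')\otimes z''$$
in degree one. This is a morphism of such resolutions, hence a homotopy equivalence of complexes of bicomodules graded by length. Cotensoring with the twisted bicomodule $\mathsf B$ gives $\varphi$. ∎

Now take $\alpha=\beta=\mathrm{id}$ and let $u$ have degree $2$. Theorem 3.1 of [NT] supplies an operation $\bullet_3$ such that $\bullet+u\bullet_3$ is a morphism for the differentials $b+uB$ and $b+\delta+uB$. It is given by insertions of the same kind as (1.1), so it extends to $\widehat{\mathcal C}=\widehat{\mathcal C}(\mathrm{id},\mathrm{id})$ in the same way.

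**Theorem 2.3.** *The cyclic pairing induces a quasi-isomorphism*
$$\big(\widehat{\mathcal C}[[u]],\ b+\delta+uB\big)\to\big(\operatorname{End}_k(C_*(A,A))[[u]],\ [b+uB,\,\cdot\,]\big).$$
*Thus the left side computes the bivariant cyclic cohomology $HC^*(A,A)$ of [JK]. The map remains a quasi-isomorphism after inverting $u$.*

**Proof.** Both sides are complete for the $u$-adic filtration. On each graded piece the map is (1.2). Inverting $u$ is exact. ∎

**Remark 2.4.** Suppose that algebraic tensor products are used in Definition 1.1, and let $A=k[x_1,x_2,\dots]$. An element of degree $-1$ sends the $0$-chain $(a)$ to a sum of terms $(aD_0,D_1)$ and $(D_2(a)D_0,D_1)$. Only finitely many elements $D_1\in A$ occur, and they do not depend on $a$. The induced map $A\to\Omega^1_A$ therefore has its image in a finitely generated submodule. The de Rham differential is not of this form, so (0.3) fails for that version of the complex.

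## Section 3. Bimodule coefficients.

From now on $k$ is a field. Put $A^e=A\otimes A^o$ and write $XY$ for $X\otimes_AY$. We represent objects $M,N$ of $D(A^e)$ by complexes that are h-projective over $A$ on each side.

Let $\mathcal P=A\otimes\mathsf B\otimes A$ be the bar resolution. Let $\mathcal Z$ be the dg category of the bimodule complexes $\mathcal P^r$, $r\ge1$. Let $\mathcal A$ be the dg category of the right module complexes $\mathcal P^r$, $r\ge0$. Define Hochschild complexes of these categories by
$$T(M)=C_*\big(\mathcal A,\ (X,X')\mapsto\operatorname{Hom}_{A^o}(X,X'M)\big),$$
$$\mathcal C(M,N)=C_*\big(\mathcal Z,\ (U,U')\mapsto\operatorname{Hom}_{A^e}(MU,U'N)\big).$$
Both are totalized by direct sums. Put $\mathcal H^*(M,N)=H^*\mathcal C(M,N)$.

In each category all objects are homotopy equivalent, so restricting to one object does not change the homology. In particular $C_*(A,M)\to T(M)$ is a quasi-isomorphism. The coefficients of $\mathcal C(M,N)$ compute $\operatorname{RHom}_{A^e}(M,N)$.

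The tensor product is a dg functor $\mathcal A\otimes\mathcal Z\to\mathcal A$. Two coefficients $X\to X'M$ and $MU\to U'N$ compose to
$$XU\to X'MU\to X'U'N.$$
Combining this with the shuffle map, and doing the same for $\mathcal Z\otimes\mathcal Z\to\mathcal Z$, we obtain
$$T(M)\otimes\mathcal C(M,N)\to T(N),\qquad\mathcal C(M,N)\otimes\mathcal C(N,L)\to\mathcal C(M,L).\tag{3.1}$$
These products are strictly associative and dg natural in the bimodules. We again write $\rho$ for the adjoint of the first.

**Proposition 3.1.** *There are quasi-isomorphisms $C_*(\mathcal E,{}_\alpha\mathcal E_\beta)\to\mathcal C(A_\alpha,A_\beta)$ under which (3.1) agrees, up to homotopy, with the pairing (1.1) and with the composition law of [NT].*

**Proof.** For $D_0\in{}_\alpha\mathcal E_\beta$ define $\tilde D_0:A_\alpha\mathcal P\to\mathcal PA_\beta$ by
$$\tilde D_0(e\otimes a[y]c)=\sum\pm\,e\,\alpha(a)[\alpha y']\,D_0(y'')\beta(c).$$
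For $\alpha=\beta=\mathrm{id}$ this is a morphism of dg algebras $\mathcal E\to\operatorname{End}_{A^e}\mathcal P$. In general it is a morphism of dg $\mathcal E$-bimodules. Followed by the augmentation, it becomes the usual isomorphism ${}_\alpha\mathcal E_\beta\simeq\operatorname{Hom}_{A^e}(A_\alpha\mathcal P,A_\beta)$. So it is a quasi-isomorphism, and it induces the required map.

Contract the right module $\mathcal P$ onto $A$ by the augmentation $\pi$, the section $\iota(c)=1[\,]c$, and the homotopy $h(a[y]c)=1[a|y]c$. Choose contractions of the other objects of $\mathcal A$ as well, taking the trivial one for $A$. Homotopy transfer gives an $A_\infty$ functor with components $\pi f_1hf_2\cdots hf_d\iota$. It induces a retraction $T(N)\to C_*(A,N)$ of complexes. This retraction cuts a cyclic sequence of morphisms into consecutive blocks in all ways and applies those components to the blocks.

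Apply it to the product of $(a_0,\dots,a_n)$ and $(\tilde D_0,\dots,\tilde D_m)$. The entry in position zero is $f_0=\tilde D_0a_0$. The other entries are the $\tilde D_i$ and the left multiplications by the $a_i$. For $i\ge1$ we have
$$\pi a_ih=0,\qquad h\tilde D_ih=0,\qquad h\tilde D_i\iota=0.$$
The last two hold because $\tilde D_i$ preserves $1\otimes\mathsf B\otimes A$. Up to sign, the only nonzero blocks are therefore
$$\pi a_i\iota=a_i,\qquad \pi\tilde D_iha_p\cdots ha_q\iota=D_i(a_p,\dots,a_q),\qquad \pi f_0ha_1\cdots ha_r\iota=a_0D_0(a_1,\dots,a_r),$$
$$\pi\tilde D_mha_q\cdots ha_nhf_0ha_1\cdots ha_r\iota=\sum_i\pm D_m(a_q,\dots,a_n,a_0,\alpha a_1,\dots,\alpha a_i)D_0(a_{i+1},\dots,a_r).$$
This gives each term of (1.1) exactly once.

For the composition law, contract the bimodule $\mathcal P\mathcal P$ onto $\mathcal P$ by
$$\pi'=1\otimes\pi,\qquad\iota'(a[y]c)=\sum a[y']1[y'']c,\qquad h'(a[y]e[z]c)=\sum\pm a[y']1[y''|e|z]c.$$
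Replace the $a_i$ by operators $\tilde E_i$ on the first factor, and let the $\tilde D_i$ act on the second. The same three vanishing relations hold, and
$$\pi'\tilde Dh'\tilde E_1\cdots h'\tilde E_d\iota'=\pm\big(D\{E_1,\dots,E_d\}\big)^{\sim}.$$
The same four kinds of blocks now give the brace formulas (10.6) and (10.7) of [NT]. ∎

In particular, $\mathcal H^*(A,A)$ is the ring $\mathcal H^*(A)$ of [NT].

## Section 4. Differential operators.

Let $s=(s_1,\dots,s_n)$, $n\geq1$, be classes of even degree in $HH^*(A)$. Let $S$ be the graded polynomial ring on these symbols, and put $t_i=s_i\otimes1-1\otimes s_i\in S^e$. For commuting closed endomorphisms $t$ of a complex $Y$, we write $Y/\!/t$ for their Koszul complex.

For a dg $S^e$-module $Y$ put
$$\Gamma Y=Y\otimes_{S^e}\bigotimes_i\big(S^e\to S^e[t_i^{-1}]\big).$$
Call $Y$ *torsion* if each $t_i$ is locally nilpotent on $H^*Y$. We use the following standard facts [DG]. The torsion modules form the localizing subcategory generated by $S^e/\!/t\simeq S$. The functor $\Gamma$ is right adjoint to its inclusion. Finally, $\Gamma Y$ is acyclic if and only if $Y/\!/t$ is.

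**Definition 4.1.** For dg $S$-modules $V,W$ put $\operatorname{RDiff}_S(V,W)=\Gamma\operatorname{Hom}_k(V,W)$.

For semifree $V$ this is computed by $\varinjlim_r\operatorname{Hom}_S(S^e/(t)^r\otimes_SV,W)$, the complex of differential operators in Grothendieck's sense. A derived tensor product over $S$ of torsion bimodules is torsion. So composition of operators lifts uniquely to $\operatorname{RDiff}$.

Represent $s_i$ by a cocycle acting on the $i$-th factor of $\mathcal P^n$. Replacing $M$ by $\mathcal P^nM$ gives a strict action of $S$ on $M$, and hence on $T(M)$. On homology this is the cap product. Now
$$\rho:\mathcal C(M,N)\to\operatorname{Hom}_k(T(M),T(N))$$
is a morphism of dg $S^e$-modules.

Each $t_i$ acts by zero on $\operatorname{Ext}_{A^e}(M,N)$, by naturality. Filtering by the length of chains, we see that $\mathcal C(M,N)$ is torsion. Thus $\rho$ lifts uniquely, in $D(S^e)$, to
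$$\mathcal C(M,N)\to\operatorname{RDiff}_S(T(M),T(N)).\tag{4.1}$$
By uniqueness, the lifts respect composition. The map (4.1) is an isomorphism if and only if $\rho/\!/t$ is a quasi-isomorphism.

For the rest of the paper, $k$ is perfect. Write $s=(x,\chi)$, where the $x$ have degree zero and the $\chi$ have positive degree. We always assume that **$A$ is a finite module over the polynomial ring $R=k[x]$**. The notation $D^b$ refers to complexes with finitely generated total cohomology, and $\operatorname{thick}$ means closure under shifts, cones and direct summands.

A Hochschild class $z$ acts naturally on $D(A)$ and $D(A^o)$. It acts on $D(A^e)$ in two ways, $z^l$ and $z^r$. Call $L\in D^b(A^e)$ *diagonal* if every $s_i^l-s_i^r$ is nilpotent on $L$.

**Theorem 4.2.** *The following conditions are equivalent.*

(G) *Every diagonal object lies in $\operatorname{thick}(A)$.*

(D) *The map (4.1) is an isomorphism for all $M,N\in D^b(A^e)$.*

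*When they hold, $\mathcal H^*(A)$ is isomorphic to the ring opposite to $H^*\operatorname{RDiff}_S(T(A),T(A))$.*

**Proof.** We begin with two lemmas that use neither condition. Both are essentially known; the argument for the second is that of [ELS].

**Lemma 4.3.** *Let $z_i$ be natural transformations $\mathrm{id}\to[d_i]$ of a derived category, of even degree and compatible with the shift. Let $Y_\lambda$ be complexes with commuting closed endomorphisms $t_i$ representing $z_i$.*

i) *Each $z_i$ is nilpotent on $Y_\lambda/\!/t$.*

ii) *If $L\in\operatorname{thick}\{Y_\lambda\}$ and all $z_i$ are nilpotent on $L$, then $L\in\operatorname{thick}\{Y_\lambda/\!/t\}$.*

**Proof.** An endomorphism of a triangle that is nilpotent on two vertices is nilpotent on the third. Hence $t_i-z_i$ is nilpotent on every partial Koszul complex. Since $t_i$ is null-homotopic on the full one, i) follows.

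For ii), suppose inductively that $L\in\operatorname{thick}\{Y_\lambda/\!/(t_1,\dots,t_{i-1})\}$. Pass to the Verdier quotient by the objects $Y_\lambda/\!/(t_1,\dots,t_i)$. There $t_i$, and hence $z_i$, is invertible on each $Y_\lambda/\!/(t_1,\dots,t_{i-1})$. So $z_i$ is both invertible and nilpotent on $L$, and $L$ becomes zero. ∎

**Lemma 4.4.** *The objects $P\otimes Q$, with $P\in D^b(A)$ and $Q\in D^b(A^o)$, generate $D^b(A^e)$ as a thick subcategory.*

**Proof.** We treat finite modules $M$ over $A_1\otimes A_2$, by noetherian induction on the quotients $A_1$ of $A$ and $A_2$ of $A^o$. If one of them is not prime, $M$ is an extension of modules over smaller quotients.

Suppose both are prime. Since $k$ is perfect, each $A_i$ becomes Azumaya over a smooth algebra after inverting a nonzero central element $g_i$. Put $g=g_1\otimes g_2$. A high syzygy $M'$ of $M$ becomes projective after inverting $g$. So some power of $g$ on $M'$ factors through a finite free $A_1\otimes A_2$-module. The cone of that power is covered by the induction hypothesis. Modulo our thick subcategory this power is both zero and invertible. Hence $M'$, and with it $M$, lies in the subcategory. ∎

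**Lemma 4.5.** *Each of* (G) *and* (D) *implies:*

(P) *An object $Y$ of $D^b(A)$ or $D^b(A^o)$ on which all $\chi_i$ are nilpotent is perfect.*

**Proof.** We treat left modules; the other side is symmetric.

Assume (G). The classes $\chi^r$ vanish on $Y\otimes A$. Therefore
$$(Y\otimes A)/\!/(x^l-x^r)\simeq Y\otimes^{\mathbf L}_RA$$
is diagonal. By (G) it is perfect as a left module.

Let $g$ be a finite sequence generating $\ker(R\to A)$. The perfect $R$-complexes $A$ and $R/\!/g$ have the same support. By the Hopkins–Neeman theorem [N] they generate the same thick subcategory. So $Y/\!/g$ is perfect. It is a sum of shifts of $Y$, which proves (P).

Assume (D). Let $Q$ be a simple right module. It is killed by a maximal ideal $\mathfrak m$ of $R$. Put $M=Y\otimes Q$ and
$$H=H^*T(M)=\operatorname{Tor}^A(Q,Y).$$
Then $H$ is killed by a power of $\mathfrak n=(\mathfrak m,\chi)\subset S$. By the Fitting decomposition, $H^*\operatorname{RDiff}_S(T(M),T(M))$ is the torsion summand of $\operatorname{End}_k H$. This summand has each $\operatorname{End}_{S/\mathfrak n}(\mathfrak n^iH/\mathfrak n^{i+1}H)$ as a subquotient. So its dimension is uncountable if $H$ is infinite-dimensional.

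On the other hand, $\mathcal H^*(M,M)$ has countable dimension, because $HH^*(A)$ and $\operatorname{Ext}_{A^e}(M,M)$ do. Hence $\operatorname{Tor}^A(Q,Y)$ is bounded for every simple $Q$. It follows that $Y_{\mathfrak m}$ is perfect over the semilocal ring $A_{\mathfrak m}$ for every $\mathfrak m$. Projectivity of a syzygy is an open condition on $\operatorname{Spec}R$, so $Y$ is perfect. ∎

**We may thus assume (P).** Write $Y^\vee=\operatorname{RHom}(Y,A)$ for one-sided complexes.

**Lemma 4.6.** *The functor $Y\mapsto Y^\vee$ is a duality between $D^b(A)$ and $D^b(A^o)$.*

**Proof.** The $\chi_i$ act by zero on the one-sided module $A$, and hence on $H^*Y^\vee$. So they are nilpotent on the cohomology of every partial Koszul complex of $Y^\vee$. The full Koszul complex is bounded, since $Y/\!/\chi$ is perfect by (P). A complex with a cohomologically nilpotent endomorphism whose cone is bounded is itself bounded. Descending induction shows that $Y^\vee$ is bounded.

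The cone of $Y\to Y^{\vee\vee}$ is therefore bounded, and its Koszul complex on $\chi$ is acyclic. A bounded complex isomorphic to a nontrivial shift of itself is acyclic. Descending induction shows that the cone is acyclic. ∎

For bimodule complexes $L$ and $X$, with $L$ h-projective, consider the composition map
$$c(L,X):\ \operatorname{Hom}_{A^e}(-,X)\otimes^{\mathbf L}_{\mathcal Z}\operatorname{Hom}_{A^e}(L,-)\to\operatorname{Hom}_{A^e}(L,X).$$
It is a quasi-isomorphism for $L=\mathcal P$, and hence for all $L\in\operatorname{thick}(A)$.

Conversely, if $c(L,L)$ is a quasi-isomorphism, then $L\in\operatorname{thick}(A)$. Indeed, a semifree resolution of the $\mathcal Z$-module $\operatorname{Hom}(-,L)$ is a union of finite semifree modules. A preimage of $\mathrm{id}_L$ comes from one of them, and it factors $\mathrm{id}_L$ through an object of $\operatorname{thick}(A)$.

Now take h-projective $P,P'\in D^b(A)$ and $Q,Q'\in D^b(A^o)$, with $S$ acting on $P,P'$ as above. Let $P''\to\operatorname{Hom}_A(P',A)$ be a semifree resolution over $A^o\otimes S$. Put
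$$L=(P\otimes P'')/\!/t,\qquad X=\operatorname{Hom}_k(Q,Q'),\tag{4.2}$$
where $t_i$ is the difference of the actions of $s_i$ on the two factors.

The evaluation $P'\otimes P''\to A$ is a bimodule map, and $s_i^l=s_i^r$ on $A$. By adjunction, the strict action of $s_i$ on $P''$ therefore represents its natural action. So $L$ is diagonal, by Lemmas 4.3 and 4.6.

**Lemma 4.7.** *The map (4.1) is an isomorphism for $M=P\otimes Q$, $N=P'\otimes Q'$ if and only if $c(L,X)$ is a quasi-isomorphism.*

**Proof.** 1) We first simplify $\rho$. For $U,U'\in\mathcal Z$ and $Y,Y'\in\mathcal A$ there are quasi-isomorphisms
$$\operatorname{Hom}_A(P,U'P')\otimes\operatorname{Hom}_{A^o}(QU,Q')\to\operatorname{Hom}_{A^e}(MU,U'N),$$
$$Y'P\otimes\operatorname{Hom}_{A^o}(Y,Q)\to\operatorname{Hom}_{A^o}(Y,Y'M).$$
The first is the Künneth formula. It applies because $P,Q$ have bounded above resolutions by finite projective modules and $P',Q'$ have bounded cohomology. The second holds because $Y$ is homotopy equivalent to $A$.

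Let $\mathcal C_0$ and $T_0(M)$ be the Hochschild complexes with these smaller coefficients, and define $T_0(N)$ likewise. The pairing restricts to $T_0(M)\otimes\mathcal C_0\to T_0(N)$.

Define $\operatorname{tr}:T_0(M)\to QP$ to be zero on chains of positive length, and put $\operatorname{tr}(y\otimes\phi)=(\phi\otimes1)(y)$. This is a quasi-isomorphism: over the object $A$ it is the augmentation of the bar construction. The definitions give $\operatorname{tr}\circ\rho(\xi)=\rho_0(\xi)\circ\operatorname{tr}$, where
$$\rho_0:\mathcal C_0\to\operatorname{Hom}_k(QP,Q'P')$$
vanishes in positive length and sends $g\otimes g'$ to
$$QP\xrightarrow{1\otimes g}QUP'\xrightarrow{g'\otimes1}Q'P'.$$
All these maps respect the actions of $S$. We may therefore replace $\rho$ by $\rho_0$.

2) For a complex $Y$ of right modules define
$$\epsilon_Y:YP'\to\operatorname{Hom}_{A^o}(P'',Y),\qquad y\otimes p\mapsto(\phi\mapsto\pm\,y\,\phi(p)).$$
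For $Y=U\in\mathcal Z$ this is a quasi-isomorphism, by Lemma 4.6. Put $L_0=P\otimes P''$. We obtain a quasi-isomorphism and two adjunction isomorphisms:
$$\operatorname{Hom}_A(P,UP')\to\operatorname{Hom}_{A^e}(L_0,U),\qquad\operatorname{Hom}_{A^o}(QU,Q')=\operatorname{Hom}_{A^e}(U,X),$$
$$\operatorname{Hom}_k\big(QP,\operatorname{Hom}_{A^o}(P'',Q')\big)=\operatorname{Hom}_{A^e}(L_0,X).$$
By naturality of $\epsilon$ with respect to $g':QU\to Q'$, they identify $(\epsilon_{Q'})_*\rho_0$ with $c(L_0,X)$. The $t_i$ act only through $L_0$. Hence $c(L_0,X)/\!/t$ is a shift of $c(L,X)$.

3) It remains to show that $(\epsilon_{Q'})_*/\!/t$ is a quasi-isomorphism. Let $W$ be the cone of $\epsilon_{Q'}$. The Koszul resolution of $S$ over $S^e$ shows that $\operatorname{Hom}_k(QP,W)/\!/t$ is a shift of $\operatorname{RHom}_S(QP,W)$.

By (P), $P'/\!/\chi$ is perfect. So $W/\!/\chi$ is acyclic, that is, $\operatorname{RHom}_S(S/\!/\chi,W)=0$. The cohomology of $QP$ is bounded above and the $\chi_i$ have positive degree, so they act on it locally nilpotently. Hence $QP$ lies in the localizing subcategory generated by $S/\!/\chi$. It follows that $\operatorname{RHom}_S(QP,W)=0$. ∎

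We can now finish the proof of the theorem. Under (G), the object $L$ in (4.2) lies in $\operatorname{thick}(A)$. By Lemma 4.7, (4.1) is an isomorphism for external products. The cone of $\rho/\!/t$ is exact in $M$ and in $N$, so Lemma 4.4 gives (D).

Assume (D), and let $L'$ be diagonal. By Lemmas 4.3, 4.4 and 4.6, $L'$ lies in the thick subcategory generated by the objects $L$ of (4.2). So, by Lemma 4.7, $c(L',X)$ is a quasi-isomorphism for every $X=\operatorname{Hom}_k(Q,Q')$.

By Lemmas 4.3 and 4.4, $L'$ also lies in the thick subcategory generated by the objects
$$(P\otimes Q')/\!/(x^l-x^r)\simeq P\otimes_R^{\mathbf L}Q'\simeq\operatorname{RHom}_R(Q,Q'),\qquad Q=\operatorname{RHom}_R(P,R)\in D^b(A^o).$$
Here we used that $P$ is perfect over $R$. Each of these objects is a shift of $\operatorname{Hom}_k(Q,Q')/\!/(x^l-x^r)$. Hence $c(L',L')$ is a quasi-isomorphism, and $L'\in\operatorname{thick}(A)$. ∎

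## Section 5. Complete intersections.

**Theorem 5.1.** *Let $A$ be a commutative algebra of finite type over a perfect field.*

i) *Suppose that $A$ is a local complete intersection, and that $s$ contains generators of the algebra $A$ and of the $A$-module $HH^2(A)$. Then (4.1) is an isomorphism for all $M,N\in D^b(A^e)$. In particular, for all automorphisms $\alpha,\beta$,*
$$\mathcal H^*(\alpha,\beta)\simeq H^*\operatorname{RDiff}_S\big(T(A_\alpha),T(A_\beta)\big),$$
*compatibly with composition.*

ii) *If* (D) *holds for some $s$, then $A$ is a local complete intersection.*

Condition (G) for complete intersections is close to the classifications of thick subcategories due to Stevenson and Iyengar (see [St]). We verify it directly, with the resolutions of Tate and of Avramov and Buchweitz [AB]. The passage from central operators to growth in ii) is as in [BG].

**Proof.** i) Suppose first that $A=R/(f_1,\dots,f_c)$, where $R=k[x]$ and the Koszul algebra $K=R[\theta_1,\dots,\theta_c]$, $d\theta_i=f_i$, resolves $A$. We work with dg $K$-bimodules.

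Let $E$ be the graded $R$-dual of $R[\chi_1,\dots,\chi_c]$, where $\deg\chi_i=2$. Put
$$\mathcal U=\Big(K\otimes_RE\otimes_RK,\ \ d+\sum_i\chi_i(\theta_i^l-\theta_i^r)\Big).$$
This is obtained from $K\otimes_RK$ by adjoining divided power variables that kill the cycles $\theta_i^l-\theta_i^r$. So it resolves the bimodule $K$ in every characteristic. Its endomorphisms $\chi_i$ define classes in $HH^2(A)$. We check (G) for the sequence $(x,\chi)$.

Represent $P,Q\in D^b(A)$ by dg $K$-modules that are finite projective over $R$. This is possible because $R$ has finite global dimension. Put
$$Y=(\mathcal U\otimes_KP)\otimes(Q\otimes_K\mathcal U).$$
By Lemmas 4.3 and 4.4, it suffices to show that $Y/\!/(x^l-x^r,\chi^l-\chi^r)$ lies in $\operatorname{thick}(\mathcal U)$.

The sequence $x^l-x^r$ is regular on $Y$, with quotient
$$K\otimes_RE\otimes_RP\otimes_RQ\otimes_RE\otimes_RK.$$
The differential of this quotient is
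$$d+\sum_i\chi_i^l(\theta_i^l-\theta_i^P)+\sum_i\chi_i^r(\theta_i^Q-\theta_i^r).$$
On $E\otimes_RE$ the sequence $\chi^l-\chi^r$ is dual to a regular sequence, and its common kernel is $E$. Up to a shift, the full Koszul complex is therefore quasi-isomorphic to the subcomplex on which $\chi^l=\chi^r$. This subcomplex is $\mathcal U\otimes_{R[\chi]}V$, where
$$V=\Big(R[\chi]\otimes_RP\otimes_RQ,\ \ d+\sum_i\chi_i(\theta_i^Q-\theta_i^P)\Big).$$

The underlying graded module of $V$ is finite projective over $R[\chi]$. Since $R[\chi]$ is noetherian of finite global dimension, such a dg module is h-projective and perfect. Hence $\mathcal U\otimes_{R[\chi]}V\in\operatorname{thick}(\mathcal U)$, as required.

In general, cover $\operatorname{Spec}A$ by principal open sets whose rings $A_g$ have the form just treated. We have $HH^*(A_g)=HH^*(A)_g$. Let $L$ be diagonal. The even classes $z$ for which $z^l-z^r$ is nilpotent on $L_{g\otimes g}$ form a subalgebra containing $s$ and $g^{-1}$. This subalgebra contains the classes $x,\chi$ constructed above for $A_g$. So $L_{g\otimes g}\in\operatorname{thick}(A_g)$.

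Away from the diagonal of $\operatorname{Spec}A^e$, the complex $L$ vanishes. Over a commutative noetherian ring, membership of one object of $D^b$ in the thick subcategory generated by another can be checked at each prime [Le, Theorem 3.6]. Thus (G) holds, and Theorem 4.2 applies.

ii) Let $\kappa$ be the residue field at a maximal ideal. By Lemmas 4.3 and 4.5, $\kappa/\!/\chi$ is perfect. If the Betti numbers of $Y/\!/\chi_i$ grow polynomially, the long exact sequence of Tor shows that those of $Y$ do too. By descending induction, the Betti numbers of $\kappa$ grow polynomially. By Gulliksen's theorem [Av, Theorem 8.1.2], this forces the local ring to be a complete intersection. ∎

The converse ii) uses arbitrary coefficients. We do not know whether bijectivity of (0.4) for $M=N=A$ alone forces $A$ to be a local complete intersection.

## Section 6. Examples.

**Corollary 6.1.** *Let $X$ be a smooth affine variety over a perfect field of any characteristic. The action on forms is an isomorphism*
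$$\mathcal H^*(k[X])\simeq\mathcal D(\Omega_X^*)^o,$$
*where $\mathcal D$ is Grothendieck's ring of differential operators, including divided powers.*

**Proof.** Put $A=k[X]$. Hochschild classes of positive degree are nilpotent. So condition (G), established in Section 5, already holds when $s$ consists of generators of $A$.

Let $I\subset A^e$ be the ideal of the diagonal. There is a spectral sequence with finitely many columns
$$H^p_I(\operatorname{End}_k\Omega^*)\Rightarrow H^*\operatorname{RDiff}_S(T(A),T(A)).$$
The modules of principal parts $A^e/I^r$ are projective over $A$ on each side. Therefore
$$H_I^p(\operatorname{End}_k\Omega^*)=\varinjlim_r\operatorname{Ext}_A^p\big(A^e/I^r\otimes_A\Omega^*,\ \Omega^*\big).$$
This vanishes for $p>0$ and equals $\mathcal D(\Omega^*)$ for $p=0$. ∎

**Corollary 6.2.** *Let $G$ be a finite $p$-group and let $k$ be perfect of characteristic $p$. Let $s$ be the image in $HH^*(kG)$ of a set of homogeneous generators of $H^{\mathrm{ev}}(G,k)$. Then* (D) *holds for $kG$.*

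*If $G$ is abelian of rank $r$, then, disregarding the grading,*
$$\mathcal H^*(kG)\simeq\operatorname{Mat}_{2^r|G|}\big(\mathcal D(\mathbb A^r_k)\big).$$

**Proof.** Bimodules are representations of $G\times G$. The left and right actions of a class $\zeta\in H^{\mathrm{ev}}(G,k)$ are those of $\zeta\times1$ and $1\times\zeta$. So the support variety of a diagonal object lies in the diagonal of $V_G\times V_G$. This diagonal is the support variety of the bimodule $kG=\operatorname{Ind}_G^{G\times G}k$.

For a $p$-group, inclusion of support varieties of objects of $D^b$ implies inclusion of the thick subcategories they generate [BCR], [CI]. This proves (G).

If $G$ is abelian, $H^*(G,k)$ is free of rank $2^r$ over a polynomial ring $S$ on $r$ classes of degree two. Every even class has a $p^N$-th power in $S$ for some $N$, so (G) holds for these $r$ classes. The graded dual $F$ of $HH_*(kG)=kG\otimes H_*(G,k)$ is a free $S$-module of rank $2^r|G|$. Transposition identifies $\operatorname{End}_k(HH_*(kG))^o$ with $\operatorname{End}_kF$. Its higher local cohomology vanishes as in Corollary 6.1. Hence $\mathcal H^*(kG)$ is the ring of differential operators on $F$. ∎

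## Bibliography

[AB] L. Avramov and R.-O. Buchweitz, *Homological algebra modulo a regular sequence with special attention to codimension two*, J. Algebra **230** (2000).

[Av] L. Avramov, *Infinite free resolutions*, in: Six lectures on commutative algebra, Progr. Math. **166** (1998).

[BCR] D. Benson, J. Carlson and J. Rickard, *Thick subcategories of the stable module category*, Fund. Math. **153** (1997).

[Be] D. Beraldo, *The center of the categorified ring of differential operators*, J. Eur. Math. Soc. **23** (2021).

[BG] D. Benson and J. Greenlees, *Complete intersections and derived categories*, preprint, 2009.

[CI] J. Carlson and S. Iyengar, *Thick subcategories of the bounded derived category of a finite group*, Trans. AMS **367** (2015).

[DG] W. Dwyer and J. Greenlees, *Complete modules and torsion modules*, Amer. J. Math. **124** (2002).

[DTT] V. Dolgushev, D. Tamarkin and B. Tsygan, *Formality theorems for Hochschild complexes and their applications*, arXiv:0901.0069.

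[ELS] A. Elagin, V. Lunts and O. Schnürer, *Smoothness of derived categories of algebras*, arXiv:1810.07626.

[GHW] E. Gorsky, M. Hogancamp and P. Wedrich, *Derived traces of Soergel categories*, arXiv:2002.06110.

[J] A. Jiang, *The derived ring of differential operators*, arXiv:2303.16083.

[JK] J. D. S. Jones and C. Kassel, *Bivariant cyclic theory*, K-Theory **3** (1989).

[KS] M. Kontsevich and Y. Soibelman, *Notes on $A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry*, Lecture Notes in Phys. **757** (2009).

[Le] J. Letz, *Local to global principles for generation time over commutative noetherian rings*, arXiv:1906.06104.

[LSX] H.-Y. Liao, M. Stiénon and P. Xu, *Duflo–Kontsevich-type isomorphisms for Tamarkin–Tsygan calculi of dg manifolds*, arXiv:2608.07362.

[N] A. Neeman, *The chromatic tower for $D(R)$*, Topology **31** (1992).

[NT] R. Nest and B. Tsygan, *On the cohomology ring of an algebra*, arXiv:math/9803132.

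[NT2] R. Nest and B. Tsygan, *The Fukaya type categories for associative algebras*, arXiv:math/9803140.

[PP] A. Polishchuk and L. Positselski, *Hochschild (co)homology of the second kind I*, arXiv:1010.0982.

[Q] D. Quillen, *Algebra cochains and cyclic cohomology*, Publ. Math. IHÉS **68** (1988).

[St] G. Stevenson, *Duality for bounded derived categories of complete intersections*, arXiv:1206.2724.

[SV] K. Smith and M. Van den Bergh, *Simplicity of rings of differential operators in prime characteristic*, Proc. London Math. Soc. **75** (1997).

[T] B. Tsygan, *Noncommutative calculus and operads*, arXiv:1210.5249.

[TT] D. Tamarkin and B. Tsygan, *The ring of differential operators on forms in noncommutative calculus*, Proc. Sympos. Pure Math. **73** (2005).
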